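\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathpazo,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Half the Expected Lead:\\ Quadratic Voting with Many Voters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how quadratic voting performs in a large electorate with bounded independent private values. In 2012, Weyl conjectured that the mechanism is asymptotically efficient. Existing proofs replace its majority rule by a smooth outcome function and cover only symmetric equilibria. We prove the conjecture for the original rule: equilibria exist, and for a fixed value distribution all of them are asymptotically efficient. With $N$ voters, the expected inefficiency is of order $1/N$ if the mean value is nonzero and $1/N^2$ if it is zero, and we find both constants. Efficiency is not uniform over distributions, however. With probability tending to one, every equilibrium adopts a proposal exactly when its total value exceeds one half of its expected total value. This yields a formula for the worst-case limiting inefficiency, which is about $4.4$ percent. We also disprove a conjecture of Lalley and Weyl on the rate of convergence in the smoothed game.
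\end{abstract}

\section{Introduction}

This paper studies quadratic voting (QV) on a binary decision when values are private and independent. Each of $N$ voters buys votes for or against a proposal and pays the square of the number bought. The side with more votes wins. \citet{weyl2013}, in a paper first circulated in 2012, proposed this mechanism and conjectured that its equilibria become efficient as the electorate grows. We prove the conjecture for bounded values, find the exact rates of convergence, and identify the rule that QV implements when the value distributions may vary with $N$.

The case for QV rests on a first-order condition. The marginal cost of a vote is proportional to the number of votes bought. Its marginal benefit is the voter's value times her \emph{marginal pivotality}, the density of the vote total at a tie. If pivotality is the same for everyone, votes are proportional to values and the decision is efficient.

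This reasoning meets two difficulties. First, the distribution of votes is determined in equilibrium, and it need not have a density. Many types could pool on a few votes because doing so is optimal when others pool. Second, pivotality does depend on the voter's value. The dependence is weak, but it is summed over $N$ voters. \citet{lw2019} avoid the first difficulty by replacing the majority rule with a fixed smooth function of the vote total. As they point out, their results therefore have no direct implications for Weyl's model.

Our first contribution is to characterize the outcomes of all equilibria under the original rule. Let $U$ be the sum of the voters' values. Efficiency requires adoption when $U>0$. We show that, with probability tending to one, the proposal is adopted if and only if
\begin{equation}\label{eq:half}
U>\tfrac12\E[U].
\end{equation}
We call this the \emph{half-mean rule}. The result is uniform over equilibria, symmetric or not, and over value distributions, which may differ across voters. The half-mean rule is nearly efficient when $|\E[U]|$ is much smaller or much larger than $\sqrt N$. A fixed common distribution always falls into one of these cases, which proves Weyl's conjecture. Between them, the inefficiency does not vanish. Its largest limiting value is about $0.044$.

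Our second contribution is to find the exact rates for a fixed distribution with mean $\mu$ and variance $\sigma^2$. If $\mu>0$, the expected inefficiency is asymptotic to $|\underline u|/(\mu N)$, where $\underline u$ is the lowest possible value. If $\mu=0$, it is asymptotic to $\tau^2/(16\sigma^6N^2)$, where $\tau^2>0$ depends on the first six moments. For the second case, \citet{lw2019} conjectured a rate of order $1/N$ in the smoothed game. We show that this rate holds in neither game.

Our third contribution is a way to obtain the smoothness needed for normal approximation from incentives alone. Where the probability of adoption has a step, supporters prefer the top of the step and opponents prefer the bottom. But all voters face the same tie, at which their votes sum to zero. Adding up their incentive constraints shows that votes cannot cluster too much on any fine grid. The first-order condition then holds with a negligible error.

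We review the literature next. Section \ref{sec:setup} describes the game and establishes existence. Section \ref{sec:main} presents the asymptotic results, and Section \ref{sec:conclusion} offers closing remarks. Appendix \ref{sec:proofs} contains the proofs, and Appendix \ref{sec:lw} treats the smoothed game.

\subsection{Literature Review}

Quadratic pricing of influence over public decisions goes back to \citet{gl1977} and \citet{hz1980}. For binary decisions it was proposed by \citet{weyl2013} and, independently, by \citet{gz2017}, who consider zero-mean normal values. \citet{lw2018} prove efficiency when voters take the price of influence as given.

The closest paper is \citet{lw2019}. It proves asymptotic efficiency for symmetric equilibria of the smoothed game, with identically distributed values whose density is smooth and positive on a compact interval. It also explains why the earlier arguments of Weyl and of Goeree and Zhang fall short of proofs. Two of its ideas reappear here. One is that most voters nearly agree on their pivotality. The other is that a lopsided election is sustained by rare \emph{extremists}, who buy enough votes to reverse the result. Generic decay of order $1/N$ was already announced in \citet{lw2015}. We establish that rate and its constant under the majority rule, without symmetry of strategies, smoothness of the density, or positivity of the density at the endpoints.

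\citet{eguia2023} prove efficiency with any number of alternatives. They use a logit outcome function, consider symmetric equilibria, and assume a fixed distribution whose mean values are distinct. Their result does not cover the majority rule or close elections.

A bias against the expected winner is familiar from costly voting, where it is called the underdog effect \citep{lp2007}. For QV, \citet{weyl2017} derives such a bias heuristically under aggregate uncertainty. In his normal example the decision threshold is a fraction of the prior mean. Rule \eqref{eq:half} is a rigorous counterpart that needs neither normality nor correlation. \citet{cw2019} compute inefficiencies numerically in finite electorates. Finally, our entropy bound on pivotality is a standard device \citep{imr2014}, related to the bounds on influence in \citet{ans2000}.

\section{The Quadratic Voting Problem}\label{sec:setup}

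\subsection{Basic setup}

There are $N\ge2$ voters and a decision $d\in\{-1,1\}$, where $d=1$ means adoption. Voter $i$ privately observes her value $u_i$. The distributions are common knowledge and may depend on $N$. We fix $K\ge3$ and maintain the following assumption.

\begin{assumption}\label{as}
The values are independent. Each $u_i$ has a density $f_i\le K$ that vanishes outside $[-1,1]$ and satisfies $f_i\ge1/K$ on $[-1/K,1/K]$.
\end{assumption}

The interval $[-1,1]$ is a normalization, since multiplying values by $a>0$ and votes by $\sqrt a$ gives an equivalent game. The assumption thus covers every bounded density with bounded support that is bounded away from zero near the origin.

Each voter chooses $v_i\in\R$. Write
\[
U=\sum_i u_i,\qquad m=\E[U],\qquad V=\sum_i v_i,\qquad S_i=V-v_i .
\]
The decision is $d=\sgn V$, with a fair coin used if $V=0$. Voter $i$ receives $u_id-v_i^2$.\footnote{Each payment is redistributed among the other voters. This does not affect incentives, and payments cancel from total welfare.} Let
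\[
H(y)=\mathbf 1\{y>0\}+\tfrac12\mathbf 1\{y=0\},\qquad G_i(x)=\E[H(S_i+x)].
\]
Then $G_i(x)$ is the probability of adoption when $i$ casts $x$ votes. A voter with value $u$ chooses $x$ to maximize
\begin{equation}\label{eq:objective}
uG_i(x)-x^2/2 .
\end{equation}
An \emph{equilibrium} is a Bayes--Nash equilibrium: each $v_i$ almost surely maximizes \eqref{eq:objective} at $u=u_i$. Strategies may be mixed and may differ across voters. Payoffs are discontinuous, so existence requires an argument.

\begin{theorem}\label{thm:exist}
For every $N\ge2$, an equilibrium exists. In every equilibrium, each $v_i$ is almost surely a non-decreasing function of $u_i$.
\end{theorem}

\subsection{Asymptotic criteria}

Equilibrium welfare is $\E[Ud]$, and first-best welfare is $\E|U|$. We measure the gap as \citet{lw2019} do.

\begin{definition}
The \emph{expected inefficiency} of an equilibrium is
\[
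EI=\frac{\E|U|-\E[Ud]}{2\E|U|}=\frac{\E\big[|U|\,\mathbf 1\{d\ne\sgn U\}\big]}{\E|U|}.
\]
A sequence of equilibria is \emph{asymptotically efficient} if $EI\to0$ as $N\to\infty$.
\end{definition}

Thus $EI$ is zero for a rule that is always right, one half for a coin toss, and one for a rule that is always wrong. We measure how lopsided an election is by the \emph{standardized lead}
\[
\kappa_N=|m|\big/\sqrt{\Var U}.
\]
We write $\sup_{\mathcal E_N}$ for the supremum over all distributions satisfying Assumption \ref{as} and all equilibria of the resulting $N$-voter games.

\section{Equilibrium Welfare with Many Voters}\label{sec:main}

\subsection{Preliminary analysis of pivotality}

Since $V$ is not known to have a density, we measure pivotality through a very narrow kernel. The kernel is only a tool of analysis and does not alter the game. Let $\eta=N^{-30}$, and let $\phi_\eta$ be the normal density with mean zero and standard deviation $\eta$. For a set $I$ of voters, define
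\[
g_I(x)=\E\Big[\phi_\eta\Big(x+\sum_{j\notin I}v_j\Big)\Big].
\]
Abbreviate $g=g_\emptyset$ and $g_i=g_{\{i\}}$, and set
\[
p=g(0),\qquad s=p\sqrt N,\qquad \rho_i=g_i(v_i)/p .
\]
Here $p$ is average pivotality and $\rho_i$ is the relative pivotality of voter $i$. The probability measure $\Q$ with density $\phi_\eta(V)/p$ describes the electorate conditional on a near tie. The likelihood ratio of $u_i$ under $\Q$, relative to the prior, is $\rho_i$.

\begin{lemma}[Pivotality]\label{lm:main}
There are positive constants $c,C,N_0$, depending only on $K$, such that every equilibrium with $N\ge N_0$ satisfies the following.
\begin{enumerate}[label=(\roman*)]
\item $p\ge c/N$, and $\sup_x|g_I^{(k)}(x)|\le Cs^{-k-1}$ whenever $|I|\le2$ and $0\le k\le3$.
\item $|v_i-pu_i\rho_i|\le N^{-14}$ almost surely, for every $i$.
\item $\E[\rho_i]=1$ for every $i$, and $\sum_i\E[\rho_i\log\rho_i]\le C\log N$.
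\item $\big|\sum_i\E[u_i\rho_i^2]\big|\le CN^{-12}$.
\end{enumerate}
\end{lemma}

Part (i) says that the vote total is smooth, and part (ii) is the first-order condition. Part (iii) says that a tie reveals little about a typical voter. Part (iv) says that votes sum to zero at a tie. The factor $\rho_i$ enters it twice, once through the size of the vote and once through the conditioning.

To see the consequences, define
\[
D=\sum_i u_i(\rho_i-1),\qquad J=\sum_i\E[u_i(\rho_i-1)^2].
\]
Parts (ii) and (iv), with the identity $\rho^2=1+2(\rho-1)+(\rho-1)^2$, give
\begin{equation}\label{eq:key}
V/p=U+D+O(N^{-12}),\qquad m+2\E[D]+J=O(N^{-12}).
\end{equation}
If $J$ and the fluctuations of $D$ are small, then $D$ is close to $-m/2$, and the vote total is nearly proportional to $U-m/2$.

\subsection{The half-mean rule}

Extremists can make $J$ large. We show that this happens only when $|m|$ is much larger than $\sqrt N$ and the favored alternative wins with probability tending to one. The half-mean rule then predicts the same outcome. This leads to our main theorem.

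\begin{theorem}\label{thm:half}
As $N\to\infty$,
\[
\sup_{\mathcal E_N}\ \P\big(d\ne\sgn(U-m/2)\big)\longrightarrow0 .
\]
\end{theorem}

Welfare can now be computed from a truncated normal mean. Let $\phi$ and $\Phi$ be the standard normal density and distribution function. For $\kappa\ge0$, define
\[
L(\kappa)=\frac{\int_0^{\kappa/2}x\,\phi(x-\kappa)\,dx}{\int_\R|x|\,\phi(x-\kappa)\,dx}
=\frac{\kappa[\Phi(\kappa)-\Phi(\kappa/2)]+\phi(\kappa)-\phi(\kappa/2)}{\kappa[2\Phi(\kappa)-1]+2\phi(\kappa)} .
\]
This function is continuous, positive on $(0,\infty)$, and vanishes at zero and at infinity.

\begin{corollary}\label{cor}
As $N\to\infty$, $\sup_{\mathcal E_N}|EI-L(\kappa_N)|\to0$. In particular:
\begin{enumerate}[label=(\roman*)]
\item If all values have a common distribution that does not depend on $N$, every sequence of equilibria is asymptotically efficient.
\item The worst-case inefficiency $\sup_{\mathcal E_N}EI$ converges to $\max_{\kappa\ge0}L(\kappa)$.
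\end{enumerate}
\end{corollary}

\begin{remark}
Part (i) is Weyl's conjecture. Numerically, the maximum in part (ii) is about $0.044$ and occurs near $\kappa=1.6$.
\end{remark}

\begin{example}[A Slight Favorite]\label{eg:tilt}
Fix $\kappa>0$. For large $N$, let every value have density $\frac12(1+\kappa u\sqrt{3/N})$ on $[-1,1]$. Then $\kappa_N\to\kappa$, so $EI\to L(\kappa)>0$ along every sequence of equilibria. This holds although the densities converge uniformly to the uniform density, under which QV is asymptotically efficient.
\end{example}

\subsection{Exact rates for a fixed distribution}

Suppose now that all values have the same distribution $F$, independent of $N$. Let $\mu$ be its mean, $\sigma^2$ its variance, $\mu_k$ its $k$th moment, and $\underline u<0$ the minimum of its support. By symmetry we may take $\mu\ge0$. When $\mu=0$, define
\[
w(u)=u^3-\frac{\mu_3}{\sigma^2}u^2-\Big(\frac{\mu_4}{\sigma^2}-\frac{\mu_3^2}{\sigma^4}\Big)u,
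\qquad \tau^2=\E[w(u_1)^2].
\]
Then $\E[w(u_1)]=\E[u_1w(u_1)]=0$. Also $\tau^2>0$, because $F$ has a density.

\begin{theorem}[Exact Rates]\label{thm:rates}
The following limits hold along every sequence of equilibria.
\begin{enumerate}[label=(\roman*)]
\item If $\mu>0$, then $N\cdot EI\to|\underline u|/\mu$.
\item If $\mu=0$, then $N^2\cdot EI\to\tau^2/(16\sigma^6)$.
\end{enumerate}
\end{theorem}

\begin{remark}
In part (i), the total welfare loss $\E|U|-\E[Ud]$ converges to $2|\underline u|$. The whole electorate loses what the most strongly opposed voter would gain from reversing the decision. In part (ii), the total loss itself vanishes, at the rate $N^{-3/2}$.
\end{remark}

\begin{example}[Uniform Values]
If $F$ is uniform on $[-1,1]$, then $w(u)=u^3-3u/5$ and $\tau^2=4/175$. Hence $EI\sim27/(700N^2)$.
\end{example}

\section{Concluding Remarks}\label{sec:conclusion}

Quadratic voting needs no smoothing to be asymptotically efficient for a fixed distribution of bounded independent values. In a balanced election the majority rule is in fact much more accurate than its smoothed version, as Appendix \ref{sec:lw} shows. The persistent weakness of QV lies in elections with a slight favorite, where equilibrium voting removes half of the favorite's expected lead. Our results do not address uniqueness of equilibrium, unbounded values, or correlated values.

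\appendix

\section{Technical Proofs}\label{sec:proofs}

Appendix \ref{sec:prelim} derives regularity properties of equilibrium votes. Appendix \ref{sec:mainproofs} proves the results stated above.

Throughout, $c$ and $C$ are positive constants that may change from line to line. They depend only on $K$, and also on $F$ when $F$ is fixed. Except in Lemma \ref{lm:mono} and the proof of Theorem \ref{thm:exist}, $N$ is sufficiently large. We write $\E[X;E]$ for $\E[X\mathbf 1_E]$. Put $\delta=1/(2K^2)$, so that
\[
\P(u_i\ge\delta)\ge\delta,\qquad \P(u_i\le-\delta)\ge\delta,\qquad cN\le\Var U\le N .
\]

Besides the central limit theorem, we use two classical results \citep[Chapters XV and XVI]{feller}. The Berry--Esseen theorem states that the distribution function of a standardized sum of independent variables $X_i$ is within $C\sum_i\E|X_i-\E X_i|^3/(\sum_i\Var X_i)^{3/2}$ of $\Phi$. In particular,
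\begin{equation}\label{eq:BE}
\sup_x\P(|U-x|\le y)\le C(y+1)/\sqrt N .
\end{equation}
The local limit theorem states that, for identically distributed independent variables with finite variance and bounded density, the density of the standardized sum converges uniformly to $\phi$.

\subsection{Preliminary Results}\label{sec:prelim}

\begin{lemma}\label{lm:mono}
Let $G:\R\to[0,1]$ be non-decreasing. If $x$ maximizes $uG(x)-x^2/2$, then $ux\ge0$ and $x^2\le2|u|$. If $x'$ is a maximizer for a type $u'>u$, then $x'\ge x$.
\end{lemma}

\begin{proof}
The first claims follow by comparison with the vote $0$. They imply the last claim unless $u$ and $u'$ have the same strict sign. In that case, adding the two optimality inequalities gives $G(x')\ge G(x)$. If $x'<x$, then $G(x')=G(x)$, so optimality forces $x^2=x'^2$. This is impossible for distinct votes on the same side of zero.
\end{proof}

It follows that only countably many types have more than one best reply. Equilibrium votes are therefore almost surely non-decreasing functions of values. We discard null sets of types from now on, and write
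\[
r_i=v_i/u_i\in\big[0,\sqrt{2/|u_i|}\,\big].
\]

\begin{lemma}\label{lm:anti}
In every equilibrium, some voter $i$ satisfies
\[
\P(|S_i|<x)\le C(x^2+N^{-1/2})\quad\text{for all }x>0 .
\]
Consequently, $\sum_j\E|v_j|\ge c$.
\end{lemma}

\begin{proof}
Let $\bar H=\E[H(V)]$. We have $G_i(v_i)=\E[H(V)\mid u_i]$. By independence and Bessel's inequality, $\sum_i\Var G_i(v_i)\le\Var H(V)\le1/4$. Choose $i$ with $\Var G_i(v_i)\le1/(4N)$. By Chebyshev's inequality, $|G_i(v_i)-\bar H|\le(\delta N)^{-1/2}$ outside an event of probability at most $\delta/4$. This bound therefore holds for some type at least $\delta$ and for some type at most $-\delta$. The first does not gain by voting $x$, and the second does not gain by voting $-x$. Hence
\[
G_i(x)\le\bar H+(\delta N)^{-1/2}+\frac{x^2}{2\delta},\qquad
G_i(-x)\ge\bar H-(\delta N)^{-1/2}-\frac{x^2}{2\delta}.
\]
Now use $\P(|S_i|<x)\le G_i(x)-G_i(-x)$. Taking $x$ to be a small constant gives $\sum_j\E|v_j|\ge\E|S_i|\ge c$.
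\end{proof}

Let $\chi(x)=x\log x-x+1$. The inequality $\log y\le y-1$ at $y=x^{-1/2}$ shows that $\chi(x)\ge(\sqrt x-1)^2$.

\begin{lemma}\label{lm:entropy}
Let $W\in[0,1]$ be a function of the values with $\E W>0$, and let $z_i=\E[W\mid u_i]/\E W$. Then
\[
\sum_i\E[\chi(z_i)]=\sum_i\E[z_i\log z_i]\le\log(1/\E W).
\]
\end{lemma}

\begin{proof}
The measure with density $W/\E W$ has relative entropy at most $\log(1/\E W)$ with respect to the prior. The prior is a product measure, so this is at least the sum of the relative entropies of the marginals. These marginals have densities $z_i$, and $\E z_i=1$.
\end{proof}

In place of derivatives we use finite deviations. For $t>0$, define
\begin{gather*}
A=H(V)-H(V-t),\qquad B=H(V+t)-H(V),\\
\alpha_i=\frac{\E[A\mid u_i]}t=\frac{G_i(v_i)-G_i(v_i-t)}t,\qquad
\beta_i=\frac{\E[B\mid u_i]}t=\frac{G_i(v_i+t)-G_i(v_i)}t .
\end{gather*}
Both $A$ and $B$ lie in $[0,1]$ and vanish when $|V|>t$. Since the deviations to $v_i\pm t$ are unprofitable,
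\begin{equation}\label{eq:window}
u_i\beta_i-t/2\le v_i\le u_i\alpha_i+t/2 .
\end{equation}
Reversing the signs of all values and votes preserves Assumption \ref{as} and equilibrium, and it exchanges $A$ and $B$.

\begin{lemma}\label{lm:scale}
In every equilibrium, after reversing all signs if necessary, there is a number $b\in[c/N,C]$ such that $\E[r_i]\le3b$ for all $i$, and the events
\[
T_i=\{u_i\ge\delta,\ b/4\le r_i\le12b/\delta\}
\]
satisfy $\sum_i\P(T_i)\ge\delta N/2$.
\end{lemma}

\begin{proof}
Take $t=N^{-5}$, arrange that $\E B\ge\E A$, and let $b=\E B/t$. By \eqref{eq:window}, $|v_i|\le|u_i|(\alpha_i+\beta_i)+t/2$. Lemma \ref{lm:anti} gives $c\le N(2b+t/2)$, so $b\ge c/N$. Using the same bound when $|u_i|\ge\sqrt t$, and $r_i\le\sqrt{2/|u_i|}$ otherwise, we obtain
\[
\E[r_i]\le2b+\sqrt t/2+Ct^{1/4}\le3b .
\]
Thus $\P(r_i>12b/\delta)\le\delta/4$. Lemma \ref{lm:entropy} with $W=B$ gives $\sum_i\P(\beta_i<b/2)\le C\log N$. If $u_i\ge\delta$ and $\beta_i\ge b/2$, then \eqref{eq:window} gives $r_i\ge b/2-t/(2\delta)\ge b/4$. Therefore
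\[
\sum_i\P(T_i)\ge\delta N-\delta N/4-C\log N\ge\delta N/2 .
\]
Finally, $b/4\le r_i\le\sqrt{2/\delta}$ on $T_i$, so $b\le C$.
\end{proof}

The next lemma rules out clustering of votes. Let $\varphi_j(\omega)=\E[e^{\mathrm i\omega v_j}]$.

\begin{lemma}\label{lm:fourier}
With $b$ as in Lemma \ref{lm:scale},
\[
\Lambda(\omega):=\sum_j\big(1-|\varphi_j(\omega)|^2\big)\ge cN\min\{1,b^2\omega^2\}
\quad\text{for }|\omega|\le N^{40}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the incentive constraints have little slack.} Let $N^{-41}\le t\le b$. By \eqref{eq:window}, the slack $\gamma_i=u_i(\alpha_i-\beta_i)+t$ is non-negative. Multiplying by $r_i$ and summing gives
\begin{equation}\label{eq:slack}
\sum_i\E[r_i\gamma_i]=\frac{\E[V(A-B)]}t+t\sum_i\E[r_i]\le\E[A+B]+3Nbt .
\end{equation}
On $\{u_i\ge\delta\}$, inequality \eqref{eq:window} gives $\beta_i\le r_i+t/(2\delta)$. Hence
\[
\E B\le(1-\delta)^N+\sum_i\E[B;u_i\ge\delta]\le(1-\delta)^N+Nt\Big(3b+\frac t{2\delta}\Big)\le CNbt .
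\]
The same bound holds for $\E A$, because $\alpha_i\le r_i+t/(2\delta)$ on $\{u_i\le-\delta\}$. So the left side of \eqref{eq:slack} is at most $CNbt$. Recall that $r_i\ge b/4$ on $T_i$. By Markov's inequality, there is a constant $M$, independent of $t$, such that the events $T_i'=T_i\cap\{\gamma_i\le Mt\}$ satisfy
\begin{equation}\label{eq:good}
\sum_i\P(T_i')\ge\delta N/4 .
\end{equation}

\emph{Step 2: types with little slack do not pool.} Take types $u<u'$ in $T_i'$ whose votes satisfy $v\le v'\le v+t/2$. Put
\[
\Delta=G_i(v+t)-G_i(v'),\qquad \Gamma=\frac{(v+t)^2-v'^2}2\ge\frac{tv}2\ge\frac{t\delta b}8 .
\]
For type $u$, inequality \eqref{eq:window} gives $u\beta_i=u\alpha_i+t-\gamma_i\ge v+t/2-Mt$. Equivalently,
\[
u[G_i(v+t)-G_i(v)]\ge\frac{(v+t)^2-v^2}2-Mt^2 .
\]
Type $u$ does not gain by voting $v'$, so $u[G_i(v')-G_i(v)]\le(v'^2-v^2)/2$. Subtracting yields $u\Delta\ge\Gamma-Mt^2$. Type $u'$ does not gain by voting $v+t$, so $u'\Delta\le\Gamma$. Together these imply $(1-u/u')\Gamma\le Mt^2$, and hence $u'-u\le8Mt/(\delta b)$. Since $f_i\le K$,
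\begin{equation}\label{eq:nopool}
\P(T_i'\cap\{v_i\in\mathcal I\})\le Ct/b\quad\text{for every interval $\mathcal I$ of length }t/2 .
\end{equation}

\emph{Step 3: high frequencies.} Let $1/b\le\omega\le N^{40}$. Take $t=\varepsilon/\omega$, where the constant $\varepsilon\in(0,1)$ is chosen below, and let $\theta_i$ be an argument of $\varphi_i(\omega)$. Votes on $T_i'$ lie in $[0,12b/\delta]$. The points $x$ of this interval for which $\omega x-\theta_i$ is within $\varepsilon/4$ of $2\pi\mathbb Z$ are covered by at most $Cb\omega$ intervals of length $t/2$. By \eqref{eq:nopool}, the part of $T_i'$ with such votes has probability at most $C\varepsilon$. Fix $\varepsilon$ so that this is at most $\delta/8$. Then
\[
1-|\varphi_i(\omega)|=\E[1-\cos(\omega v_i-\theta_i)]\ge\big(1-\cos(\varepsilon/4)\big)\big(\P(T_i')-\delta/8\big).
\]
Summing and using \eqref{eq:good} gives $\Lambda(\omega)\ge cN$.

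\emph{Step 4: low frequencies.} We have $|\varphi_j(\omega)|^2=\E\cos(\omega(v_j-\tilde v_j))$, where $\tilde v_j$ is an independent copy of $v_j$. Also $1-\cos kx\le k^2(1-\cos x)$ for positive integers $k$. Hence $\Lambda(k\omega)\le k^2\Lambda(\omega)$. For $0<\omega<1/b$, take $k=\lceil1/(b\omega)\rceil\le2/(b\omega)$ and apply Step 3 to $k\omega$. Since $\Lambda$ is even, the proof is complete.
\end{proof}

\subsection{Proofs of Results in the Main Text}\label{sec:mainproofs}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
The second claim follows from Lemma \ref{lm:mono}. For existence, we take a limit of continuous games and show that ties disappear, in the manner of \citet{jssz2002}.

Replace $H(V)$ by $\Phi(kV)$ and restrict votes to $[-2,2]$. A game with finitely many players, independent types, compact metric type and action spaces, and continuous payoffs has an equilibrium in distributional strategies \citep{mw1985}. Votes outside $[-2,2]$ are worse than abstention, so the restriction is immaterial. By Lemma \ref{lm:mono}, the equilibrium is given by non-decreasing functions $v_i^k$. Let $V^k$ be the vote total.

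By Helly's theorem and weak compactness, along a subsequence $v_i^k\to v_i$ pointwise and $\Phi(kV^k)\to h$ weakly in $L^2$. Here $h\in[0,1]$, and $h=H(V)$ on $\{V\ne0\}$. Suppose $\P(S_i+x=0)=0$. Integrating the incentive constraint over an arbitrary measurable set of types and passing to the limit gives
\begin{equation}\label{eq:limit}
u_i\E[h\mid u_i]-v_i^2/2\ge u_iG_i(x)-x^2/2\quad\text{almost surely}.
\end{equation}
Apply this to a countable dense set of such $x$ and take one-sided limits. Almost surely, \eqref{eq:limit} then holds for every $x$ with $G_i(x)$ replaced by either $\P(S_i+x\ge0)$ or $\P(S_i+x>0)$. It therefore holds with $G_i(x)$ as well. It remains to show that $\P(V=0)=0$.

Taking $x=v_i$ shows that $h=1$ on $\{V=0,u_i>0\}$ and $h=0$ on $\{V=0,u_i<0\}$, almost surely. So at a tie all values have the same sign, and hence all votes are zero. Suppose ties have positive probability. By symmetry, we may assume $a_j:=\P(u_j>0,v_j=0)>0$ for all $j$. Then almost every negative type of voter 2 casts a strictly negative vote, since otherwise there would be ties with values of both signs. For such a type $u$, comparison with votes just below zero gives
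\[
v_2(u)^2/2\le|u|\,\P\big(0<S_2\le|v_2(u)|\big).
\]
Thus $v_2(u)^2=o(|u|)$ as $u\uparrow0$. Because $f_2\ge1/K$ near zero, $\P(-x<v_2<0)/x^2\to\infty$ as $x\downarrow0$. On the other hand, an abstaining type $u>0$ of voter 1 satisfies
\[
x^2/2\ge u\,\P(-x<S_1<0)\ge u\,\P(-x<v_2<0)\prod_{j>2}a_j
\]
for every $x>0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:main}]
The claims are invariant under reversal of signs, so we may use Lemmas \ref{lm:scale} and \ref{lm:fourier}. For $|I|\le2$ we have $\prod_{j\notin I}|\varphi_j|\le e^{1-\Lambda/2}$. Fourier inversion gives, for $k\le3$,
\begin{equation}\label{eq:deriv}
\sup_x|g_I^{(k)}(x)|\le\frac1{2\pi}\int|\omega|^ke^{-\eta^2\omega^2/2}e^{1-\Lambda(\omega)/2}\,d\omega\le C(b\sqrt N)^{-k-1}.
\end{equation}
Indeed, the range $|\omega|\le1/b$ contributes at most the stated amount. The ranges $1/b<|\omega|\le N^{40}$ and $|\omega|>N^{40}$ contribute less than any negative power of $N$, by Lemma \ref{lm:fourier} and by the Gaussian factor, respectively. They can be absorbed because $b\le C$.

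Let $\tilde G_i(x)=\E[\Phi((S_i+x)/\eta)]$, so that $\tilde G_i'=g_i$. The inequality $|H(y)-\Phi(y/\eta)|\le C\eta\phi_\eta(y)$ gives
\[
\sup|G_i-\tilde G_i|\le C\eta\sup g_i\le C\eta\sqrt N .
\]
Hence $v_i$ maximizes $\psi(x)=u_i\tilde G_i(x)-x^2/2$ up to an error $C\eta\sqrt N$. By \eqref{eq:deriv}, $|\psi''|\le C_1N$ for a constant $C_1$. Moving from $v_i$ by $\psi'(v_i)/(C_1N)$ raises $\psi$ by at least $\psi'(v_i)^2/(2C_1N)$. Therefore $\psi'(v_i)^2\le C\eta N^{3/2}\le N^{-28}$, which is (ii).

By construction, $\E[\rho_i]=1$. Lemma \ref{lm:scale} and (ii) give
\[
\delta^2Nb/8\le\sum_i\E|v_i|\le N(p+N^{-14}),
\]
so $p\ge cb$ and $p\ge c/N$. Apply Lemma \ref{lm:entropy} to $W=e^{-V^2/(2\eta^2)}$, whose mean is $\sqrt{2\pi}\,\eta p\ge cN^{-31}$. This proves (iii). In particular, some $i$ has $\P(u_i\ge\delta,\rho_i\ge1/2)\ge\delta/2$. On this event $r_i\ge p/4$, so $3b\ge\delta p/8$. Now \eqref{eq:deriv} implies (i).

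Finally, $\sum_i\E[v_i\rho_i]=\E[V\phi_\eta(V)]/p$. Splitting the expectation at $|V|=N^{-20}$ shows that this is $O(N^{-20})$. Substituting (ii) and dividing by $p$ gives (iv).
\end{proof}

We record some consequences of Lemma \ref{lm:main}. Let $R=N^{1/8}$. We have $(x-1)^2\le4R\chi(x)$ for $0\le x\le R$, and $\chi(x)\ge x(\log R-1)$ for $x>R$. So part (iii) gives
\begin{equation}\label{eq:split}
\sum_i\E[(\rho_i-1)^2;\rho_i\le R]\le N^{1/4},\qquad \sum_i\E[\rho_i;\rho_i>R]\le C .
\end{equation}
The summands of $D$ are independent. Split each according to whether $\rho_i\le R$, and bound the first part in $L^2$ and the second in $L^1$. This gives
\begin{equation}\label{eq:D}
\E|D-\E D|\le N^{1/8}+C .
\end{equation}
Part (i) gives $\rho_i\le C/(ps)=C\sqrt N/s^2$. With \eqref{eq:split}, it follows that
\begin{equation}\label{eq:J1}
|J|\le N^{1/4}+C\sqrt N/s^2 .
\end{equation}
On $\{\rho_i>R\}$, part (ii) gives $pu_i(\rho_i-1)^2=v_i\rho_i+O(p\rho_i)$. Since $|v_i|\le\sqrt2$,
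\begin{equation}\label{eq:J2}
pJ=\sum_i\E[v_i\rho_i;\rho_i>R]+O(pN^{1/4}),\qquad |J|\le C(N^{1/4}+1/p).
\end{equation}

Bound \eqref{eq:J1} suffices when $s\to\infty$. The next lemma covers the remaining case. Its main point is that a tie almost never involves two extremists.

\begin{lemma}\label{lm:land}
Consider a sequence of equilibria with $N\to\infty$, $s$ bounded, and $\E V\to\xi\in[0,\infty]$. Then $\xi>0$, $\P(V>0)\to1$, and $m/\sqrt N\to\infty$. If $\xi<\infty$, define
\[
E_i=\{v_i<-\xi/2\},\qquad q=\sum_i\P(E_i),\qquad \hat q=\sum_i\E[\rho_i;E_i].
\]
In that case the following also hold.
\begin{enumerate}[label=(\alph*)]
\item For each $\varepsilon>0$, $\max_iG_i(-\xi-\varepsilon)\to0$ and $\min_iG_i(-\xi+\varepsilon)\to1$.
\item For some $\varepsilon_N\to0$ and all $i$, $|v_i+\xi|\le\varepsilon_N$ on $E_i$ and $|v_i|\le\varepsilon_N$ off $E_i$.
\item $q=O(p)$ and $(2-\hat q)\xi=pm+o(1)$.
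\end{enumerate}
\end{lemma}

\begin{proof}
Here $p=O(N^{-1/2})$. By \eqref{eq:key}, \eqref{eq:D} and \eqref{eq:J2},
\begin{align}
V&=\E V+p(U-m)+o_\P(1),\label{eq:V}\\
2\E V&=pm-\sum_i\E[v_i\rho_i;\rho_i>R]+o(1)=pm+O(1).\label{eq:EV}
\end{align}
The variance of $pU$ lies between $cs^2$ and $s^2$. If $\xi=\infty$, these relations give $\P(V>0)\to1$ and $m/\sqrt N=pm/s\to\infty$.

Let $\xi<\infty$. By \eqref{eq:V} and the central limit theorem, every subsequential limit law of $V$ is normal with mean $\xi$, possibly degenerate. Also $\max_i\E|v_i|\le p+N^{-14}\to0$. By Lemma \ref{lm:anti}, the limit law gives mass at most $Cx^2$ to $(-x,x)$ for every $x>0$. It must therefore be degenerate, with $\xi>0$. Hence $s\to0$ and $V\to\xi$ in probability. The same convergence holds for $S_i$, uniformly in $i$, which proves (a).

Fix $\varepsilon\in(0,\xi)$. By (a), for large $N$ every vote $x\ge-\xi+\varepsilon$ with $|x|\ge\varepsilon$ is worse than abstention for every type. Likewise, every vote $x\le-\xi-2\varepsilon$ is worse than $-\xi-\varepsilon$. This proves (b).

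On $E_i$, Lemma \ref{lm:main}(ii) gives $\rho_i\ge\xi/(4p)>R$. By \eqref{eq:split}, $\hat q\le C$ and $q=O(p)$. By (b) and \eqref{eq:split}, the sum in \eqref{eq:EV} is $-\xi\hat q+o(1)$. This proves (c).

Note that $\hat q=\sum_i\Q(E_i)$. For $i\ne j$, Lemma \ref{lm:main}(i) gives
\[
\Q(E_i\cap E_j)=\frac{\E[g_{\{i,j\}}(v_i+v_j);E_i\cap E_j]}p\le\frac{C\,\P(E_i)\P(E_j)}{ps}.
\]
By Bonferroni's inequality, $\hat q\le1+Cq^2/(ps)=1+O(N^{-1/2})$. Thus (c) implies $pm\ge\xi-o(1)$. Since $s\to0$, we conclude that $m/\sqrt N=pm/s\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:half}]
It suffices to show that every sequence of distributions and equilibria has a subsequence along which the probability vanishes.

Suppose $s\to\infty$ along a subsequence. Then \eqref{eq:key}, \eqref{eq:D} and \eqref{eq:J1} give
\begin{equation}\label{eq:close}
V/p=U-m/2+o_\P(\sqrt N).
\end{equation}
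By \eqref{eq:BE}, the signs of $V$ and $U-m/2$ agree with probability tending to one.

Otherwise $s$ is bounded. After passing to a subsequence and reversing signs if necessary, Lemma \ref{lm:land} applies. Then $\P(V>0)\to1$. Also $m/\sqrt N\to\infty$, so $\P(U>m/2)\to1$ by Chebyshev's inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We have $\E|U|\ge|m|$, and $\E|U|\ge c\sqrt N$ by \eqref{eq:BE}. Hence $\E[U^2]\le C(\E|U|)^2$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\E[|U|;E]\le C\sqrt{\P(E)}\;\E|U|\quad\text{for every event }E .
\end{equation}
Assume $m\ge0$ without loss of generality. Theorem \ref{thm:half} and \eqref{eq:CS} give, uniformly,
\[
EI=\E[U;0<U<m/2]\big/\E|U|+o(1).
\]
Pass to a subsequence along which $\kappa_N\to\kappa\in[0,\infty]$. If $\kappa<\infty$, then $U/\sqrt{\Var U}$ is bounded in $L^2$ and converges in law to $\mathcal N(\kappa,1)$. The ratio therefore tends to $L(\kappa)$. If $\kappa=\infty$, then $\P(U<m/2)\le4/\kappa_N^2$, so the ratio tends to zero by \eqref{eq:CS}. This proves the uniform statement.

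For a fixed common distribution, either $\kappa_N=0$ for all $N$ or $\kappa_N\to\infty$. This gives (i). Example \ref{eg:tilt} shows that every $\kappa>0$ can be approached, which gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rates}(i)]
Here $m=N\mu$. By \eqref{eq:split} and the Cauchy--Schwarz inequality, $|\E D|\le N^{5/8}+C$. So \eqref{eq:key} gives $J\sim-m$ and $\E V\sim pm$. By \eqref{eq:J2}, $p=O(1/N)$. We may pass to a subsequence along which $pm\to\xi\in(0,\infty)$, since the limit found below does not depend on the subsequence. Lemma \ref{lm:land} applies, and part (c) gives $\hat q\to1$.

By monotonicity, $E_i$ is a lower interval of types. Its probability is at most $q\to0$, so the types in it converge to $\underline u$, uniformly in $i$. Lemma \ref{lm:main}(ii) then gives $p\rho_i\to\xi/|\underline u|$ uniformly on $E_i$. Hence
\[
q\sim p|\underline u|/\xi\sim|\underline u|/(N\mu).
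\]

We next show that $\P(d=-1)\sim q$. For a type in $E_i$, comparison with the vote $-\xi-\varepsilon$ gives
\[
|u_i|G_i(v_i)\le G_i(-\xi-\varepsilon)+\big((\xi+\varepsilon)^2-v_i^2\big)/2 .
\]
Letting $N\to\infty$ and then $\varepsilon\to0$ shows that $G_i(v_i)\to0$ uniformly on $E_i$. By independence and Bonferroni's inequality, the event $\{d=-1\}\cap\bigcup_iE_i$ has probability $q(1+o(1))$.

Off $\bigcup_iE_i$, the total $V$ equals $V'=\sum_iv_i\mathbf 1_{E_i^c}$. The summands of $V'$ are independent and bounded by $\varepsilon_N$, and $\E V'\ge\E V\to\xi$. By Lemma \ref{lm:main}(ii), \eqref{eq:split}, and $|v_i|\le\sqrt2$,
\[
\Var V'\le\sum_i\E[v_i^2]\le C(Np^2+p)=O(1/N).
\]
The fourth central moment of $V'$ is at most $4\varepsilon_N^2\Var V'+3(\Var V')^2=o(1/N)$. So $\P(V'\le0)=o(1/N)$, and $\P(d=-1)\sim q$.

Finally,
\[
\E|U|-\E[Ud]=2\E[\max\{-U,0\}]+2m\P(d=-1)+2\E[U-m;d=-1].
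\]
The first term vanishes by Hoeffding's inequality. By H\"older's inequality, the last is $O(\sqrt N\,\P(d=-1)^{3/4})=o(1)$. The middle term tends to $2|\underline u|$. Dividing by $2\E|U|\sim2N\mu$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rates}(ii)]
All error terms below are uniform over voters and types.

\emph{Step 1: normal approximation of pivotality.} Since $m=0$, Lemma \ref{lm:land} excludes any subsequence with $s$ bounded. So $s\to\infty$. By \eqref{eq:close}, $V/s$ converges in law to $\mathcal N(0,\sigma^2)$. So does $S_i/s$, for any choice of $i=i(N)$.

Put $h(y)=sg(sy)$ and $h_i(y)=sg_i(sy)$. These are the densities of $(\eta Z-V)/s$ and $(\eta Z-S_i)/s$, where $Z$ is an independent standard normal variable. They and their first three derivatives are bounded, by Lemma \ref{lm:main}(i). By the Arzel\`a--Ascoli theorem, they converge locally uniformly to the normal density $\phi_\sigma$, together with their first two derivatives.

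Let $y_i=v_i/s$. Since $|y_i|\le\sqrt2/s$, we have $\rho_i=h_i(y_i)/h(0)\to1$. By Lemma \ref{lm:main}(ii),
\[
y_i=u_i\rho_i/\sqrt N+O(N^{-14}),\qquad \E[y_i]=o(N^{-1/2}).
\]
Differentiating the identity $h(y)=\E[h_i(y+y_i)]$ gives
\[
h'(0)=h_i'(0)+h_i''(0)\E[y_i]+O(1/N)=h_i'(0)+o(N^{-1/2}).
\]
Set $\lambda=h'(0)/h(0)=o(1)$. Taylor's theorem now yields
\[
\rho_i=\frac{h_i(0)}{h(0)}+\lambda y_i-\frac{u_i^2}{2\sigma^2N}+o(1/N).
\]
Because $\E[\rho_i]=1$, this implies $\rho_i-1=o(N^{-1/2})$. Hence $\lambda y_i=\lambda u_i/\sqrt N+o(1/N)$. Subtracting expectations, we get
\begin{equation}\label{eq:rho}
\rho_i-1=\frac{\lambda u_i}{\sqrt N}-\frac{u_i^2-\sigma^2}{2\sigma^2N}+o(1/N).
\end{equation}

\emph{Step 2: the bias cancels.} We have $J=o(1)$, so $\E D=o(1)$ by \eqref{eq:key}. On the other hand, \eqref{eq:rho} gives
\begin{equation}\label{eq:cancel}
\E D=\lambda\sigma^2\sqrt N-\frac{\mu_3}{2\sigma^2}+o(1).
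\end{equation}
Thus $\lambda\sqrt N\to\mu_3/(2\sigma^4)$ and $\rho_i-1=O(1/N)$. It follows that $J=O(1/N)$, and \eqref{eq:key} now gives $\E V/p=O(1/N)$.

Substitute the value of $\lambda$ into \eqref{eq:rho} and collect the terms of $v_i$ that are linear in $u_i$. For a number $\tilde p=p(1+O(1/N))$, common to all voters, we obtain
\[
\frac{v_i}{\tilde p}=u_i-\frac{w_i(u_i)}{2\sigma^2N},
\]
where $w_i\to w$ uniformly. The bound on $\E V$ gives $\sum_i\E[w_i(u_i)]=O(1)$. Define
\[
X=\sqrt N\,U,\qquad Y=\frac1{\sqrt N}\sum_iw_i(u_i),\qquad \ell(x,y)=|x|-x\sgn\Big(x-\frac y{2\sigma^2}\Big).
\]
Then $\E Y\to0$, and $V$ has the sign of $X-Y/(2\sigma^2)$. Let $\nu_N$ be $N$ times the law of $(X,Y)$. We have
\begin{equation}\label{eq:loss}
N^{3/2}\big(\E|U|-\E[Ud]\big)=\int\ell\,d\nu_N .
\end{equation}

\emph{Step 3: the limit of $\nu_N$.} We claim that $\nu_N$ converges vaguely to $\nu=\phi_\sigma(0)\,dx\otimes\mathcal N(0,\tau^2)$. Let $\zeta_1,\zeta_2$ be Lipschitz functions with compact support, and fix $\varepsilon\in(0,1/2)$. Split the voters into a first block of size $\lfloor\varepsilon N\rfloor$ and a second block containing the rest. Write $U=U'+U''$ accordingly. Let $Y'$ be the sum of $(w_i(u_i)-\E w_i(u_i))/\sqrt N$ over the first block, and let $Y''=Y-Y'$.

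The pair $(U'',Y'')$ is independent of $(U',Y')$. The density of $U''$ is at most $C/\sqrt N$, by the local limit theorem. Conditioning on the first block therefore gives
\[
N\E\big|\zeta_1(X)(\zeta_2(Y)-\zeta_2(Y''))\big|\le C_\zeta\E|Y'|\le C_\zeta'\sqrt\varepsilon,
\]
with constants independent of $\varepsilon$ and $N$. The local limit theorem for $U'$ gives, uniformly in $U''$,
\[
N\E[\zeta_1(X)\mid U'',Y'']=\phi_{\sigma\sqrt\varepsilon}\big(U''/\sqrt N\big)\int\zeta_1\,dx+o(1).
\]
Recall that $\E[u_1w(u_1)]=0$ and $\E Y''\to0$. By the central limit theorem, $(U''/\sqrt N,Y'')$ converges in law to a pair of independent centered normal variables with variances $(1-\varepsilon)\sigma^2$ and $(1-\varepsilon)\tau^2$. Hence
\[
N\E[\zeta_1(X)\zeta_2(Y'')]\to\phi_\sigma(0)\,\E\big[\zeta_2(\tau\sqrt{1-\varepsilon}\,Z)\big]\int\zeta_1\,dx .
\]
Letting $\varepsilon\to0$ proves the claim.

\emph{Step 4: the welfare loss.} The function $\ell$ is continuous $\nu$-almost everywhere. It satisfies $0\le\ell\le|y|/\sigma^2$ and vanishes unless $|x|\le|y|/(2\sigma^2)$. To control its tails, split the voters as above into two halves. If $|Y|\ge k$, one half contributes at least $k/2$ in absolute value. Apply Hoeffding's inequality to that half and the density bound to the other. This gives
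\[
\nu_N\big(|x|\le(k+1)/(2\sigma^2),\ |y|\ge k\big)\le Cke^{-ck^2}\quad\text{for all }k\ge1 .
\]
Summing over $k$ shows that the tails of the integral in \eqref{eq:loss} are uniformly small. Since $\int\ell(x,y)\,dx=y^2/(4\sigma^4)$, we conclude that
\[
\int\ell\,d\nu_N\to\int\ell\,d\nu=\frac{\tau^2}{4\sigma^5\sqrt{2\pi}} .
\]
As $2\E|U|\sim2\sigma\sqrt{2N/\pi}$, it follows that $N^2\cdot EI\to\tau^2/(16\sigma^6)$.
\end{proof}

\section{Discussion of the Rate Conjecture in Lalley and Weyl (2019)}\label{sec:lw}

In \citet{lw2019}, the decision $d$ is replaced by $\Psi(V)$, both in payoffs and in the first formula for $EI$. The function $\Psi$ is fixed, smooth and odd. It is strictly increasing on an interval $[-\delta_0,\delta_0]$ and equals the sign function outside it. Values have a common density that is smooth and positive on a compact interval around zero.

For $\mu=0$, their Theorem 1 shows that symmetric equilibria satisfy $v(u)=p_Nu(1+o(1))$ uniformly in $u$, with $p_N$ of exact order $N^{-1/4}$, and that $|\E V|=o(\sqrt{\Var V})$. They conjecture that, under the same hypotheses, $EI$ decays like $\mu_3^2/(16\sigma^6N)$. This conjecture is false.

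\begin{proposition}
In the smoothed game with $\mu=0$, there is $c>0$, depending on $F$ and $\Psi$, such that every symmetric equilibrium has $EI\ge c/\sqrt N$ for large $N$.
\end{proposition}

\begin{proof}
By the quoted theorem, $V$ has standard deviation of order $N^{1/4}$, its standardized mean vanishes, and its Berry--Esseen error is $O(N^{-1/2})$. Hence $\P(|V|\le\delta_0/2)\ge2c_1N^{-1/4}$ for some $c_1>0$. By \eqref{eq:BE}, there is $\varepsilon>0$ such that $\P(|U|\le\varepsilon N^{1/4})\le c_1N^{-1/4}$ for large $N$. The loss $|U|-U\Psi(V)$ is always non-negative. With probability at least $c_1N^{-1/4}$, it is at least $\varepsilon N^{1/4}(1-\Psi(\delta_0/2))$. The expected loss is therefore bounded away from zero, while $\E|U|\le\sigma\sqrt N$.
\end{proof}

This loss comes from the smoothing itself, so one might expect the conjectured formula to hold under the majority rule. Theorem \ref{thm:rates}(ii) shows that it fails there too, and \eqref{eq:cancel} explains why. The formula is the inefficiency of a rule that shifts the threshold for $U$ by $\mu_3/(2\sigma^2)$. The curvature of the normal density does produce such a shift. In equilibrium, however, the slope of the density at a tie cancels it, and only a random error of order $N^{-1/2}$ remains.

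\end{document}
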